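\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CP}{\mathbb{CP}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}^{2}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vx}[1]{\overset{#1}{\bullet}}

\title[Rational blow-down and exotic $\CP\sharp3\CPb$]
{Rational blow-down and exotic smooth structures on $\CP\sharp3\CPb$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain infinitely many smooth structures on $\CP\sharp4\CPb$ by rationally
blowing down a Wahl type plumbing tree, and infinitely many on $\CP\sharp3\CPb$
by rationally blowing down a linear plumbing. One of the latter comes from a
rational surface by rational blow-downs alone.
\end{abstract}

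\maketitle

\section{Introduction}

The rational blow-down of Fintushel and Stern \cite{FS1,Pa1} produced the first
exotic copies of $\CP\sharp k\CPb$ for $k=7,6,5$ (see \cite{Pa2,SS,PSS}).
Combined with knot surgery in a double node neighborhood, it gives infinite
families for $k\ge5$ \cite{FS4,PSS}. Michalogiorgaki \cite{Mi} used Wahl's
three-legged trees in place of linear plumbings and reached $6\le k\le9$.
Symplectic sums and Luttinger surgery later gave $k=3$ \cite{AP1,BK} and $k=2$
\cite{AP2}, and the recent preprint \cite{HS}, which we do not use, announces
exotic structures for smaller $k$. The rational blow-down has not kept pace.
Baykur, Korkmaz and Simone \cite[Question 2]{BKS} asked for the smallest $k$ that
can be reached from a rational surface by rational blow-downs. To our knowledge
the best answer so far is $k=4$, found by Reyes and Urz\'ua \cite{RU} through a
computer search.

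We improve the results of both \cite{Mi} and \cite{RU}. Let $Y_n$, $n\ge1$, be
the result of knot surgery on $E(1)$ with the $n$--th twist knot. We prove the
following.
\begin{itemize}
\item Blowing down one Wahl type tree in $Y_n\sharp4\CPb$ gives infinitely many
exotic smooth structures on $\CP\sharp4\CPb$.
\item Blowing down one linear plumbing in $Y_n\sharp7\CPb$ gives infinitely many
exotic smooth structures on $\CP\sharp3\CPb$.
\item For $n=1$, this exotic $\CP\sharp3\CPb$ is obtained from $\CP\sharp19\CPb$
by three successive rational blow-downs.
\end{itemize}
These are Theorems \ref{thm:X1} and \ref{thm:X2} together with Corollaries
\ref{cor:exotic} and \ref{cor:rational}. Both homeomorphism types were already
known to be exotic; what is new is that the rational blow-down reaches them in
these ways. We do not reach $k=2$, nor $k=3$ with a non-linear tree.

The new ingredient is Proposition \ref{prop:main}, which extends the double node
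construction of \cite{FS4}. Knot surgery turns a section of $E(1)$ into a torus,
and Fintushel and Stern spend two nodal fibers to turn this torus into an
immersed sphere. Two sections treated in this way cost four nodes (see for
example \cite{BKZ}). We join two sections into a \emph{single} torus, by a
connected double cover of the Seifert surface, so that two nodes are enough. We
also allow the two nodes to have different vanishing cycles.

\section{Seiberg--Witten invariants and rational blow-down}

This section collects the results that we quote. We identify homology and
cohomology by Poincar\'e duality.

\subsection{Seiberg--Witten invariants}

Let $X$ be a closed, simply connected 4--manifold with $b_2^+=1$. For a
characteristic class $L$ put $d(L)=\frac14(L^2-2e(X)-3\sigma(X))$. A class
$h\in H_2(X;\mathbb R)$ with $h^2>0$ and $L\cdot h\neq0$ determines an invariant
$SW_{X,h}(L)\in\Z$. We use the following facts (see \cite[Sections 2 and 5]{FS4}).
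\begin{itemize}
\item[(SW1)] If $h\cdot h'>0$, and $L\cdot h$ and $L\cdot h'$ have the same sign,
then $SW_{X,h}(L)=SW_{X,h'}(L)$.
\item[(SW2)] If $b_2^-\le9$, then $|SW_{X,h}(L)|$ is independent of $h$. The
resulting function $|SW_X|$ is a diffeomorphism invariant with finite support.
It vanishes for $\CP\sharp k\CPb$, $k\le9$.
\item[(SW3)] (Blow-up formula, \cite{FS2}.) If $E_1,\dots,E_m$ are the
exceptional classes of $X\sharp m\CPb$ and $h\in H_2(X;\mathbb R)$, then
$|SW_{X\sharp m\CPb,h}(L+\sum E_i)|=|SW_{X,h}(L)|$.
\end{itemize}

Let $K_n$, $n\geq 1$, be a twist knot with Alexander polynomial
$nt-(2n-1)+nt^{-1}$. Remove a neighborhood $F\times D$ of a regular fiber of
$E(1)$ and glue in $S^1\times(S^3\setminus\nu K_n)$, sending the longitude of
$K_n$ to $\{pt\}\times\partial D$. We write $Y_n$ for any manifold obtained in
this way, and $T$ for the class of a fiber. Then $Y_n$ is simply connected with
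$b_2^+=1$ and $b_2^-=9$, the class $T$ is characteristic, and by \cite{Sz,FS3}
(see \cite[Section 5]{FS4})
\begin{equation}\label{eq:Yn}
|SW_{Y_n}(T)|=n.
\end{equation}

\subsection{Rational blow-down}

Write $(e_1,\dots,e_r)$ for a chain of spheres of squares $-e_1,\dots,-e_r$, and
$2^q$ for $q$ consecutive entries equal to $2$. We consider two kinds of
plumbings $P$. The \emph{linear plumbing} $C_{p,q}$, for coprime $p>q>0$, is the
chain given by the negative continued fraction of $p^2/(pq-1)$. The \emph{Wahl
type tree} $\Gamma_{p,q,r}$, for $p,q,r\ge0$, has a central sphere of square $-4$
and three legs which, read outwards, are
\[
(2^q,\,p+3),\qquad(2^r,\,q+3),\qquad(2^p,\,r+3).
\]
In both cases $P$ resolves a surface singularity that has a smoothing whose
Milnor fiber $B$ is a rational homology ball \cite{Wa,SSW}. The rational
blow-down of $X=Z\cup P$ is $X'=Z\cup B$.

Since $B$ is Stein, $\pi_1(\partial B)\to\pi_1(B)$ is onto. So $X'$ is simply
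connected if $Z$ is. The complex structures of $P$ and $B$ induce the same
$spin^c$ structure on the common boundary. Hence, if a $spin^c$ structure on $X$
has first Chern class $L$ with
\begin{equation}\label{eq:adj}
L\cdot v=-v^2-2\quad\text{for every sphere $v$ of the plumbing,}
\end{equation}
then its restriction to $Z$ extends over $X'$. Finally, $\partial P$ is a
monopole L--space (see \cite{KMOS} and \cite[Remark 1]{Mi}), so the next theorem
applies.

\begin{theorem}[{\cite[Theorem 1]{Mi}; see \cite{FS1,Pa1} for lens spaces}]
\label{thm:glue}
Let $X=Z\cup P$ and $X'=Z\cup B$ be as above, with $b_2^+=1$. Let $L$ and $L'$
come from $spin^c$ structures on $X$ and $X'$ that agree on $Z$, and suppose
$d(L)=d(L')=0$. Then $|SW_{X,h}(L)|=|SW_{X',h}(L')|$ for every class $h$
supported in $Z$ with $h^2>0$ and $L\cdot h\ne0$.
\end{theorem}

\section{The topological constructions}

We begin with two general tools and then give the two constructions. The
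elliptic fibrations that they need are built in the appendix.

\subsection{Knot surgery and a pair of sections}

Consider an elliptic fibration $E(1)\to S^2$ with singular fibers of type $I_m$
and two disjoint sections $S_1,S_2$ of square $-1$. Over a disk $D$ of regular
values, identify the fibration with $F\times D$ and $S_i$ with $\{p_i\}\times D$.
Join the critical values to distinct points of $\partial D$ by disjoint paths.
Over the path of an $I_m$ fiber lie $m$ disjoint vanishing disks, which miss the
sections. Their boundaries are the vanishing cycles, regarded as curves in
$F\setminus\{p_1,p_2\}$.

If the boundary of a disk $\Delta$ lies on a surface, the \emph{framing} of
$\Delta$ is its normal Euler number relative to a normal field along
$\partial\Delta$ that is tangent to the surface. A vanishing disk has framing
$-1$ with respect to the fiber.

\begin{prop}\label{prop:main}
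Suppose that the fibration has a fishtail fiber with vanishing cycle $u_0$, and
another fiber, of type $I_j$ with $j\ge1$, whose vanishing cycles are all
isotopic in $F\setminus\{p_1,p_2\}$ to one curve $u$. Suppose that a simple
closed curve $s\subset F\setminus\{p_1,p_2\}$ meets each of $u_0$ and $u$
transversally in one point. Then for every $n\ge1$ there is a knot surgery
\[
Y_n=(E(1)\setminus F\times D)\cup N,\qquad N\cong S^1\times(S^3\setminus\nu K_n),
\]
which contains the following spheres.
\begin{itemize}
\item[(a)] If $j=1$, an immersed sphere $C$ with $C^2=-2$ and exactly one double
point, which is positive.
\item[(b)] If $j\ge2$, a cycle of embedded spheres $C_1,R_1,\dots,R_{j-2},C_2$,
meeting transversally and positively in this cyclic order, with $C_i^2=-3$ and
$R_i^2=-2$.
\end{itemize}
Outside $N$, and away from small neighborhoods of the paths of the two given
fibers, $C$ coincides with $S_1\cup S_2$, $C_i$ coincides with $S_i$, and the
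$R_i$ are absent. If $q,q'\in\partial D$ lie outside these neighborhoods, then
$s\times\{q\}$ and $s\times\{q'\}$ are homotopic in $N$ in the complement of the
spheres.
\end{prop}

\begin{proof}
\emph{Step 1: a torus bundle.}
Let $A=s\times[-1,1]\subset F\setminus\{p_1,p_2\}$ be a neighborhood of $s$.
After an isotopy, $u_0\cap A=u\cap A=\{*\}\times[-1,1]$. Both
$F\setminus(A\cup u_0)$ and $F\setminus(A\cup u)$ are disks containing $p_1$ and
$p_2$. So there is a diffeomorphism $\psi$ of $F$ which is the identity on $A$,
takes $u_0$ to $u$, and exchanges $p_1$ and $p_2$. We may assume that $d\psi$
exchanges two chosen nonzero tangent vectors at these points.

Let $\Sigma$ be a punctured torus with $\partial\Sigma=\partial D$. Let $a,b$ be
curves on $\Sigma$ that meet once, and let $a'$ be a parallel copy of $a$. Let
$q_0,q_1\in\partial D$ be the endpoints of the paths of the fishtail and of the
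$I_j$ fiber. Choose an embedded arc $\beta\subset\Sigma$ from $q_0$ to $q_1$ that
misses $b$ and crosses first $a$ and then $a'$, once each.

Let $W\to\Sigma$ be the $F$--bundle which is a product over $\Sigma\setminus a'$
and is glued by $\psi$ as one crosses $a'$ along $\beta$. It has boundary
$F\times\partial D$ and contains $A\times\Sigma=s\times[-1,1]\times\Sigma$. The
points $p_1,p_2$ sweep out a connected double cover $\widetilde\Sigma\subset W$ of
$\Sigma$. It has Euler characteristic $-2$ and two boundary circles, so it has
genus one.

\emph{Step 2: the knot surgery.}
Let $\epsilon=\pm1$; the sign is chosen in Step 3. In $[-1,1]\times\Sigma$
perform $\epsilon$--surgery on $\{\frac12\}\times a$ and $\epsilon n$--surgery on
$\{-\frac12\}\times b$, measured against the framings given by $\Sigma$. Take the
product of these surgeries with $s$, and call the resulting modification of $W$
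by the name $N$.

To identify $N$, write $F=s\times S^1$ with $[-1,1]\subset S^1$, and let $M$ be
the result of the same two surgeries on $S^1\times\Sigma$. The exterior of the two
curves in $S^1\times\Sigma$ is the exterior of the Borromean rings, with meridian
and longitude interchanged on two components. The surgeries therefore have
coefficients $\pm1$ and $\pm1/n$ on these two components, with equal signs. So
$M$ is the exterior of a twist knot $K_n$, and $\{pt\}\times\Sigma$ is a Seifert
surface. (For this description of knot surgery, compare \cite{FS5}.)

If we forget the marked points, $\psi$ is isotopic rel $A$ to a map
$(\theta,t)\mapsto(\theta+f(t),t)$. Hence $N$ is a principal circle bundle over
$M$, with a section outside a neighborhood of a curve $\{pt\}\times a'$. Its Euler
class relative to the product section over $\partial M$ is dual to a multiple of
this curve. The curve lies on a Seifert surface, so it is zero in $H_1(M)$. Thus
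$N\cong S^1\times M$ rel boundary, and $Y_n=(E(1)\setminus F\times D)\cup N$ is a
knot surgery with $K_n$.

The surgeries miss $\widetilde\Sigma$, so $Y_n$ contains the embedded torus
\[
C_0=\widetilde\Sigma\cup\bigl((S_1\cup S_2)\setminus F\times D\bigr).
\]
The two chosen tangent vectors give a nowhere zero normal field on
$\widetilde\Sigma$. Relative to it, each of the disks $S_i\setminus F\times D$ has
normal Euler number $-1$.

\emph{Step 3: an annulus with trivial framing.}
Over $\beta$, the bundle $W$ contains an annulus equal to $u_0\times\beta$ before
$a'$ and to $u\times\beta$ after $a'$. Together with the vanishing disk of the
fishtail it forms a disk $\Delta'$ with boundary $u\times\{q_1\}$ and framing $-1$
with respect to the fiber. This disk misses $\widetilde\Sigma$ and the surgery
region of $b$.

Let $V\subset[-1,1]\times\Sigma$ be the solid torus around $\{\frac12\}\times a$
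removed by the surgery, and let $V'$ be the one that replaces it. The disk
$\Delta'$ meets $s\times V$ in a meridian disk of $\{*\}\times V$. Let
$\mu\subset\partial V$ be the boundary of this meridian disk, and let
$\lambda=\{t_0\}\times a\subset\partial V$ be the longitude with $t_0>\frac12$.
Since $\epsilon=\pm1$, each of $\mu$ and $\lambda$ meets the meridian of $V'$
once. So they are isotopic in $V'$. Over a short arc $[*,*']\subset s$, the trace
of such an isotopy is an embedded annulus in $[*,*']\times V'$ from
$\{*\}\times\mu$ to $\{*'\}\times\lambda$.

Let $Q\subset Y_n$ be the union of three pieces: $\Delta'$ minus the meridian
disk, this trace, and $\{*'\}\times[t_0,1]\times a$. It is an embedded annulus
disjoint from $C_0$. Its boundary curves are $u\times\{q_1\}$ and
$\{p\}\times a$, where $p=(*',1)\in\partial A$. Take the normal field along
$\partial Q$ which is tangent to $F$ on the first curve and to $\Sigma$ on the
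second. To compute the relative Euler number of $Q$, use the fields tangent to
$\partial V$ along $\mu$ and $\lambda$.
\begin{itemize}
\item The first piece contributes $-1$, because the field along $\mu$ points in
the direction of $a$ and extends over the meridian disk without zeros.
\item The third piece contributes $0$.
\item The trace contributes the difference of the framings that $\mu$ and
$\lambda$, as curves on $\partial V'$, determine on the core of $V'$. This is
$\pm1$, because $\mu$ and $\lambda$ meet once. Changing the sign of $\epsilon$
replaces $(V',\mu,\lambda)$ by its mirror image, and so changes the sign of this
contribution.
\end{itemize}
We choose $\epsilon$ so that the total is $0$. The field along $\partial Q$ then
extends to a nowhere zero normal field on $Q$.

\emph{Step 4: the disks.}
Push $Q$ off along this field to get $j$ disjoint annuli $Q_1,\dots,Q_j$. One
boundary curve of $Q_i$ is a parallel copy of $u$ in $F\times\{q_1\}$. We may take
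these copies to bound the $j$ vanishing disks of the $I_j$ fiber. The other
boundary curve is $\{p\}\times a_i$, where the $a_i$ are disjoint parallel copies
of $a$.

In the disk $F\setminus(A\cup u_0)$ choose arcs $\gamma_1,\gamma_2$ from $p$ to
$p_1,p_2$, each missing the other marked point. Let $\Delta_i$ be the union of
$Q_i$, its vanishing disk, and the annulus $\gamma_1\times a_i$ if $i<j$, or
$\gamma_2\times a_j$ if $i=j$. The added annuli lie over disjoint curves $a_i$.
Over a neighborhood of $a$, all the $Q_i$ stay in $A$ or close to $u_0$, so they
meet the added annuli only along the intended boundary curves. Hence the
$\Delta_i$ are disjoint embedded disks. Each meets $C_0$ exactly in its boundary,
and has framing $-1+0+0=-1$ with respect to $C_0$.

\emph{Step 5: the spheres.}
The preimage of $a$ cuts $C_0$ into two annuli, and each contains one of the
disks $S_i\setminus F\times D$. So the curves $\partial\Delta_i$ are parallel and
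essential on $C_0$. For $j=1$ their complement is one annulus, containing both
disks. For $j\ge2$ it consists of $j-2$ thin annuli and two adjacent annuli that
contain one disk each.

Replace a neighborhood of each $\partial\Delta_i$ in $C_0$ by two push-offs of
$\Delta_i$. The framing is $-1$ and the push-offs are oppositely oriented, so we
may arrange that they meet in a single point, which is positive. Each annulus
becomes a sphere. The disk $\Delta_i$ leaves $C_0$ in a direction that is constant
along $a_i$, so it determines the same normal framing of $C_0$ as the field in
Step 2. Therefore the sphere made from an annulus containing $c$ of the two disks
has normal Euler number $-2-c$. This gives (b). For $j=1$ we get normal Euler
number $-4$ and one positive double point, so $C^2=-2$, which is (a).

It remains to prove the last assertion. Cutting $\Sigma$ along $\beta$ and along a
band containing $a$, $a'$ and the $a_i$ leaves a disk. Join $q$ to $q'$ by an arc
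in this disk. The product of $s\times\{0\}\subset A$ with this arc misses the
surgery regions, $C_0$ and all the $\Delta_i$. It is the required homotopy.
\end{proof}

\begin{remark}
With one section, $j=1$, $u_0=u$ and $\psi=\mathrm{id}$, this argument reduces to
\cite[Lemma 3.1]{FS4}. In particular, the idea of cancelling the framing of one
vanishing disk against the clasp of the twist knot is due to Fintushel and Stern.
\end{remark}

\subsection{A lemma on meridians}

Let $\cC$ be a plumbing tree of spheres in a simply connected 4--manifold $X$.
Then $\pi_1(X\setminus\cC)$ is normally generated by the meridians of the spheres.
Let $v_1$ be a leaf, let $v_1,\dots,v_{r+1}$ be consecutive spheres, and suppose
that $v_2,\dots,v_r$ have valency two. If $\mu$ is the meridian of $v_1$, then the
meridian of $v_i$ is $\mu^{d_i}$, where
\begin{equation}\label{eq:d}
d_0=0,\qquad d_1=1,\qquad d_{i+1}=-v_i^2\,d_i-d_{i-1}.
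\end{equation}

\begin{lemma}\label{lem:pi}
Let $r\ge2$, and let $e$ be an embedded sphere which meets $\cC$ in exactly two
points, transversally and positively, one on $v_1$ and one on $v_r$. Let $U$ be a
thin regular neighborhood of $v_1\cup\dots\cup v_r\cup e$. Let $c$ be a loop in
$U\setminus\cC$ which generates $\pi_1(U)\cong\Z$. Then some conjugate $c'$ of $c$
or $c^{-1}$ satisfies $c'\mu c'^{-1}=\mu^{-d_r}$ in $\pi_1(X\setminus\cC)$.
\end{lemma}

\begin{proof}
The complement of $\cC$ in a neighborhood of $v_1\cup\dots\cup v_r$ retracts to a
solid torus with core $\mu$. Up to homotopy, $U\setminus\cC$ is obtained from it
by attaching the annulus $e\setminus\cC$ along the meridians of $v_1$ and $v_r$.
Hence
\[
\pi_1(U\setminus\cC)=\langle\mu,g\mid g\mu g^{-1}=\mu^{-d_r}\rangle,
\]
and the map to $\pi_1(U)$ is the exponent sum in $g$. An element of exponent sum
one has the form $g^{-l}\mu^ig^{l+1}$. It is conjugate to $c'=\mu^ig$, which has
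the required property.
\end{proof}

\subsection{Exotic smooth structures on $\CP\sharp4\CPb$}

We use the following fibration.

\begin{prop}\label{prop:fib1}
There is an elliptic fibration on $E(1)$ with two disjoint sections whose singular
fibers, in the cyclic order of their paths, have types $I_4,I_1,I_5,I_1,I_1$, and
such that:
\begin{itemize}
\item[(i)] the third fishtail and the $I_4$ fiber satisfy the hypotheses of
Proposition \ref{prop:main};
\item[(ii)] the components $\Theta_0,\dots,\Theta_4$ of the $I_5$ fiber can be
numbered cyclically so that $S_1$ meets $\Theta_1$ and $S_2$ meets $\Theta_4$;
\item[(iii)] the vanishing cycle $y$ of the first fishtail meets each vanishing
cycle of the $I_5$ fiber once.
\end{itemize}
\end{prop}

Let $P_1$ be the Wahl type tree $\Gamma_{2,0,3}$,
\[
\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccccccccccc}
\vx{-6}&-&\vx{-2}&-&\vx{-2}&-&\vx{-4}&-&\vx{-2}&-&\vx{-2}&-&\vx{-2}&-&\vx{-3}\\
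&&&&&&|\\
&&&&&&\underset{-5}{\bullet}
\end{array}
\]
and let $B_1$ be its rational ball.

\begin{prop}\label{prop:emb1}
$P_1$ embeds into $X_{1,n}=Y_n\sharp4\CPb$.
\end{prop}

\begin{proof}
Proposition \ref{prop:main} with $j=4$ gives a cycle $C_1,R_1,R_2,C_2$ in $Y_n$.
Let $\Phi$ be the second fishtail. It meets each of $C_1$ and $C_2$ once. Blow up
the double point of $\Phi$ and the points $C_2\cap\Phi$, $C_2\cap\Theta_4$ and
$C_2\cap C_1$. We keep the same names for proper transforms. Now $C_1^2=-4$, and
three legs are attached to $C_1$:
\[
(\Phi)=(5),\qquad(R_1,R_2,C_2)=(2,2,6),\qquad
(\Theta_1,\Theta_2,\Theta_3,\Theta_4)=(2,2,2,3).
\]
There are no other intersections among these nine spheres.
\end{proof}

\begin{theorem}\label{thm:X1}
$X'_{1,n}=(X_{1,n}\setminus\operatorname{int}P_1)\cup B_1$ is homeomorphic to
$\CP\sharp4\CPb$.
\end{theorem}

\begin{proof}
Let $\cC$ be the union of the nine spheres. Let $\mu_1,\mu_2,\mu_3$ be the
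meridians of the leaves $\Phi,C_2,\Theta_4$. We show that they are trivial in
$\pi_1(X_{1,n}\setminus\cC)$. By \eqref{eq:d}, the meridian of $\Theta_1$ is
$\mu_3^7$, and the meridian of $C_1$ is conjugate both to $\mu_3^9$ and to
$\mu_2^{16}$. The exceptional spheres at $C_2\cap\Phi$ and $C_2\cap\Theta_4$ show
that $\mu_1$ and $\mu_3$ are conjugate to $\mu_2^{-1}$.

Apply Lemma \ref{lem:pi} to the chain $\Theta_4,\Theta_3,\Theta_2,\Theta_1$ and
the sphere $e=\Theta_0$. For $c$ take the curve $y$ on a regular fiber close to
the $I_5$ fiber. It stays away from the sections, so it lies in $U\setminus\cC$,
and it generates $\pi_1(U)$ by (iii). The path of the first fishtail is adjacent
to that of the $I_5$ fiber. So $c$ is homotopic in $X_{1,n}\setminus\cC$ to the
boundary of the vanishing disk of that fishtail, and this disk misses $\cC$. Thus
$c=1$, and the lemma gives $\mu_3^8=1$.

It follows that $\mu_2^8=1$, so the meridian of $C_1$ is trivial and $\mu_3^9=1$.
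Hence $\mu_3=1$, and then $\mu_1=\mu_2=1$. All meridians are now trivial, so
$X'_{1,n}$ is simply connected. It has $b_2^+=1$ and $b_2^-=9+4-9=4$. Its
signature is not divisible by $8$, so its intersection form is odd, and
Freedman's theorem \cite{Fr} applies.
\end{proof}

\subsection{Exotic smooth structures on $\CP\sharp3\CPb$}

Here all twelve vanishing cycles are used.

\begin{prop}\label{prop:fib2}
There is an elliptic fibration on $E(1)$ with two disjoint sections and singular
fibers of types $I_8,I_1,I_2,I_1$, and a curve $x\subset F\setminus\{p_1,p_2\}$,
such that:
\begin{itemize}
\item[(i)] the two fishtails satisfy the hypotheses of Proposition
\ref{prop:main} with $j=1$ and $s=x$;
\item[(ii)] the components $\Theta_0,\dots,\Theta_7$ of the $I_8$ fiber can be
numbered cyclically so that the sections meet $\Theta_0$ and $\Theta_2$, and each
of the components $\Phi_0,\Phi_1$ of the $I_2$ fiber meets one section;
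\item[(iii)] $x$ is the vanishing cycle of the node $\Theta_3\cap\Theta_4$, and it
meets each vanishing cycle of the $I_2$ fiber once.
\end{itemize}
\end{prop}

Let $P_2$ be the linear plumbing
\[
(4,3,8,5,2,2,2,2,2,3,3,2,2).
\]
Its continued fraction is $24649/6750=157^2/(157\cdot43-1)$, so $P_2=C_{157,43}$.
Let $B_2$ be its rational ball. As in \cite{SS,RU}, we find this chain by opening
up the cycles of a configuration with repeated blow-ups.

\begin{prop}\label{prop:emb2}
$P_2$ embeds into $X_{2,n}=Y_n\sharp7\CPb$.
\end{prop}

\begin{proof}
Proposition \ref{prop:main} gives an immersed sphere $C\subset Y_n$ of square
$-2$. It meets each of $\Theta_0,\Theta_2,\Phi_0,\Phi_1$ once, and misses the
other components of the two fibers. Blow up, in this order,
\begin{enumerate}
\item the double point of $C$;
\item one of the two points of $\Phi_0\cap\Phi_1$;
\item $C\cap\Phi_1$;
\item $C\cap\Theta_2$;
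\item $\Theta_0\cap\Theta_1$;
\item $\Theta_0\cap e_5$;
\item $\Theta_0\cap e_6$.
\end{enumerate}
Here $e_i$ is the exceptional sphere of the $i$--th blow-up. The following proper
transforms form a linear chain:
\[
\begin{array}{ccccccccccccc}
\Phi_1&\Phi_0&C&\Theta_0&\Theta_7&\Theta_6&\Theta_5&\Theta_4&\Theta_3&\Theta_2&
\Theta_1&e_5&e_6\\
-4&-3&-8&-5&-2&-2&-2&-2&-2&-3&-3&-2&-2
\end{array}
\]
The second row lists their squares.
\end{proof}

\begin{theorem}\label{thm:X2}
$X'_{2,n}=(X_{2,n}\setminus\operatorname{int}P_2)\cup B_2$ is homeomorphic to
$\CP\sharp3\CPb$.
\end{theorem}

\begin{proof}
Let $\cC$ be the union of the thirteen spheres, and let $\mu$ be the meridian of
$\Phi_1$. It generates $\pi_1(\partial P_2)\cong\Z/157^2$, so it normally
generates $G=\pi_1(X_{2,n}\setminus\cC)$.

Apply Lemma \ref{lem:pi} to the chain $\Phi_1,\Phi_0$ and the sphere $e=e_2$. For
$c$ take the curve $x$ on a regular fiber close to the $I_2$ fiber. It stays away
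from the sections, so it lies in $U\setminus\cC$, and it generates $\pi_1(U)$ by
(iii). We get a conjugate $c'$ of $c^{\pm1}$ with
\begin{equation}\label{eq:conj}
c'\mu c'^{-1}=\mu^{-4}.
\end{equation}

Next move $c$ along the path of the $I_2$ fiber to $\partial D$. By the last
assertion of Proposition \ref{prop:main}, it is homotopic in
$X_{2,n}\setminus\cC$ to the copy of $x$ over the endpoint of the path of the
$I_8$ fiber. That copy bounds the vanishing disk of $\Theta_3\cap\Theta_4$, which
meets $\cC$ only at its center. So $c$ is freely homotopic to a loop in
$P_2\setminus\cC\simeq\partial P_2$, and therefore $c'^{\,157^2}=1$.

Iterating \eqref{eq:conj} gives $\mu^{w}=1$ for $w=(-4)^{157^2}-1$. The number
$157$ is prime, so $w\equiv-5\pmod{157}$ by Fermat's little theorem. Since also
$\mu^{157^2}=1$, we get $\mu=1$ and $G=1$. Thus $X'_{2,n}$ is simply connected,
with $b_2^+=1$ and $b_2^-=9+7-13=3$. As before its form is odd, and Freedman's
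theorem applies.
\end{proof}

\section{Computation of Seiberg--Witten invariants}

\begin{theorem}\label{thm:SW}
For $i\in\{1,2\}$ and $n\ge1$, the manifold $X'_{i,n}$ has a characteristic class
$L'$ with $|SW_{X'_{i,n}}(L')|=n$.
\end{theorem}

\begin{corollary}\label{cor:exotic}
No $X'_{i,n}$ is diffeomorphic to $\CP\sharp(5-i)\CPb$. For each $i$, the
manifolds $X'_{i,n}$ represent infinitely many diffeomorphism types.
\end{corollary}

\begin{proof}
By (SW2), the maximum of $|SW|$ is a finite diffeomorphism invariant, and it is
zero for $\CP\sharp(5-i)\CPb$. For $X'_{i,n}$ it is at least $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SW}]
Write $X=X_{i,n}=Y_n\sharp m\CPb$, and let $\ell$ be the number of spheres in
$P_i$. So $(m,\ell)=(4,9)$ or $(7,13)$. Put $L=T+E_1+\dots+E_m$. Then $L^2=-m$ and
$d(L)=0$.

By Proposition \ref{prop:main} we have $T\cdot C=2$ and $T\cdot C_1=T\cdot C_2=1$,
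while $T$ is orthogonal to the other spheres used in $Y_n$. So each of these
spheres $v$ satisfies $T\cdot v+v^2=2\nu-2$, where $\nu$ is its number of double
points. Exceptional spheres satisfy the same identity with $L$ in place of $T$,
and blowing up preserves it. Hence \eqref{eq:adj} holds. The restriction of the
$spin^c$ structure of $L$ to $X\setminus\operatorname{int}P_i$ therefore extends
over $X'_{i,n}$. Let $L'$ be the first Chern class of an extension.

Let $h=L+\sum a_vv$ be the projection of $L$ to the orthogonal complement of the
spheres of $P_i$. The coefficients solve the equations $h\cdot v=0$, and are as
follows.
\begin{itemize}
\item[(i)] For $P_1$, the number $41a_v$ is $52$ at the center. Along the legs
$(5)$, $(2,2,6)$ and $(2,2,2,3)$ it is $(35)$, $(46,40,34)$ and $(45,38,31,24)$.
\item[(ii)] For $P_2$, the numbers $157a_v$ are
\[
114,\ 142,\ 155,\ 156,\ 154,\ 152,\ 150,\ 148,\ 146,\ 144,\ 129,\ 86,\ 43.
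\]
\end{itemize}
In both cases all $a_v$ are positive and $\sum a_v(-v^2-2)=\ell$. Thus
\[
h^2=L\cdot h=\ell-m>0,\qquad h\cdot T=\sum a_v\,(v\cdot T)>0.
\]
Rationally $L'=h$. Since $2e+3\sigma=\ell-m$ for $X'_{i,n}$, we get $d(L')=0$.

Choose $h_0\in H_2(Y_n;\mathbb R)$ with $h_0^2>0$ and $h_0\cdot T>0$. Both $h$ and
$h_0$ pair positively with the class $T$ of square zero, so $h\cdot h_0>0$. Both
also pair positively with $L$. Using Theorem \ref{thm:glue}, (SW1), (SW3) and
\eqref{eq:Yn} in turn,
\[
|SW_{X'_{i,n}}(L')|=|SW_{X,h}(L)|=|SW_{X,h_0}(L)|=|SW_{Y_n}(T)|=n.\qedhere
\]
\end{proof}

For $n=1$ the knot surgery can itself be replaced by rational blow-downs.

\begin{corollary}\label{cor:rational}
The exotic $\CP\sharp3\CPb$ given by $X'_{2,1}$ is obtained from $\CP\sharp19\CPb$
by successively blowing down $C_{2,1}$, $C_{3,1}$ and $C_{157,43}$.
\end{corollary}

\begin{proof}
The knot $K_1$ is a trefoil. Its exterior is Seifert fibered over a disk, with
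singular fibers of orders $2$ and $3$. So $N$ is obtained from $T^2\times D^2$ by
logarithmic transforms of multiplicities $2$ and $3$. Every orientation preserving
diffeomorphism of the boundary of $E(1)\setminus F\times D$ extends over the
interior \cite[Section 8.3]{GS}. This gives the known identification of $Y_1$ with
the Dolgachev surface $E(1)_{2,3}$.

By \cite{FS1}, a logarithmic transform of multiplicity $p$ in a cusp neighborhood
amounts to $p-1$ blow-ups followed by the blow-down of $C_{p,1}$. So $Y_1$ is
obtained from $\CP\sharp12\CPb$ by blowing down $C_{2,1}$ and $C_{3,1}$. The same
two operations turn $\CP\sharp19\CPb$ into $Y_1\sharp7\CPb=X_{2,1}$.
\end{proof}

\begin{remark}
The chains in \cite{RU} lie disjointly in one rational surface. We make no such
claim in Corollary \ref{cor:rational}, since the third chain is only found after
the first two have been blown down. We also do not know whether any $X'_{i,n}$ is
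diffeomorphic to a previously constructed manifold.
\end{remark}

\section{Appendix: elliptic fibrations of $E(1)$ with two sections}

We work in the mapping class group of $F$ with small disks around $p_1$ and $p_2$
removed. The same letter denotes a curve and the right-handed Dehn twist about it.
Let $x$ and $z$ be disjoint curves that cut $F$ into two annuli, each containing
one marked point. Let $y$ meet each of them once. Then $xz=zx$, $xyx=yxy$ and
$zyz=yzy$. If $\delta$ is the product of the two boundary twists, which is
central, the two forms of the chain relation \cite[Section 4.4]{FM} give
\[
(xzy)^4=(x^2zy)^3=\delta.
\]

A factorization of $\delta$ into twelve twists about curves that are essential in
$F$ defines a genus one Lefschetz fibration with two disjoint sections of square
$-1$. By the classification of such fibrations \cite[Section 8.1]{GS}, it is an
elliptic fibration on $E(1)$. A block of $m$ consecutive twists about disjoint
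curves can be placed on one fiber, of type $I_m$. The components of this fiber
correspond to the annuli into which the $m$ curves cut $F$, and $S_i$ meets the
component whose annulus contains $p_i$.

Put $y_{a,b}=x^az^b\,y\,z^{-b}x^{-a}$. Each curve $y_{a,b}$ meets $x$ once. The
braid relations give
\begin{equation}\label{eq:pair}
y_{1,0}=y^{-1}xy,\qquad y_{0,1}=y^{-1}zy.
\end{equation}
So the curves $y_{1,0}$ and $y_{0,1}$ are disjoint, they separate $p_1$ from
$p_2$, and each meets $y$ once. It also follows that $y_{a+1,b}$ meets $y_{a,b}$
once.

\subsection{A fibration with an $I_4$ fiber, an $I_5$ fiber and three fishtails}

\begin{proof}[Proof of Proposition \ref{prop:fib1}]
We have $\delta=(yx^2z)^3=y\,y_{2,1}\,y_{4,2}\,x^6z^3$. Since $\delta$ is central,
$\delta=x^6z^3\,y\,y_{2,1}\,y_{4,2}$. By \eqref{eq:pair},
$x^2z^3y=y\,y_{1,0}^2\,y_{0,1}^3$. Hence
\[
\delta=x^4\cdot y\cdot(y_{1,0}^2\,y_{0,1}^3)\cdot y_{2,1}\cdot y_{4,2}.
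\]
The five blocks are the five singular fibers. For (i), take $u_0=y_{4,2}$, $u=x$
and $s=y_{5,2}$. For (ii), let $\Theta_0$ correspond to the annulus between the two
copies of $y_{1,0}$, and $\Theta_2,\Theta_3$ to the annuli between the three copies
of $y_{0,1}$. The other two annuli contain the marked points. Property (iii)
follows from \eqref{eq:pair}.
\end{proof}

\subsection{A fibration with an $I_8$ fiber, an $I_2$ fiber and two fishtails}

\begin{proof}[Proof of Proposition \ref{prop:fib2}]
Let $w=yxzy$. The braid relations give $wx=zw$ and $wz=xw$, so
$\delta=(xzw)^2=x^2z^2w^2$. Moreover
\[
y_{-1,0}\,y_{0,1}=x^{-1}wz^{-1}=x^{-2}w,\qquad
y_{1,0}\,y_{2,1}=xwx^{-2}z^{-1}=z^{-2}w.
\]
The product of these two elements is $x^{-4}w^2$. Hence
\[
\delta=(x^6z^2)\cdot y_{-1,0}\cdot(y_{0,1}\,y_{1,0})\cdot y_{2,1}.
\]
The four blocks are the four singular fibers. For (i), take $u_0=y_{-1,0}$ and
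$u=y_{2,1}$. For (ii), let $\Theta_1$ correspond to the annulus between the two
copies of $z$, and $\Theta_3,\dots,\Theta_7$ to the annuli between the six copies
of $x$. The marked points then lie in the annuli of $\Theta_0$ and $\Theta_2$. They
are also separated by $y_{0,1}\cup y_{1,0}$. With this numbering the node
$\Theta_3\cap\Theta_4$ has vanishing cycle $x$, and (iii) holds because $x$ meets
every $y_{a,b}$ once.
\end{proof}

\begin{thebibliography}{KMOS}

\bibitem[AP1]{AP1} A. Akhmedov, B. D. Park, \emph{Exotic smooth structures on
small 4-manifolds}, Invent. Math. 173 (2008), 209--223.

\bibitem[AP2]{AP2} A. Akhmedov, B. D. Park, \emph{Exotic smooth structures on
small 4-manifolds with odd signatures}, Invent. Math. 181 (2010), 577--603.

\bibitem[BK]{BK} S. Baldridge, P. Kirk, \emph{A symplectic manifold homeomorphic
but not diffeomorphic to $\CP\sharp3\CPb$}, Geom. Topol. 12 (2008), 919--940.

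\bibitem[BKS]{BKS} R. \.I. Baykur, M. Korkmaz, J. Simone, \emph{Geography of
symplectic Lefschetz fibrations and rational blowdowns}, Trans. Amer. Math. Soc.
(2024).

\bibitem[BKZ]{BKZ} M. Beke, L. Koltai, S. Zampa, \emph{New exotic four-manifolds
with $\Z/2\Z$ fundamental group}, arXiv:2312.08452.

\bibitem[FM]{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups},
Princeton Univ. Press, 2012.

\bibitem[FS1]{FS1} R. Fintushel, R. Stern, \emph{Rational blowdowns of smooth
4-manifolds}, J. Differential Geom. 46 (1997), 181--235.

\bibitem[FS2]{FS2} R. Fintushel, R. Stern, \emph{Immersed spheres in 4-manifolds
and the immersed Thom conjecture}, Turkish J. Math. 19 (1995), 145--157.

\bibitem[FS3]{FS3} R. Fintushel, R. Stern, \emph{Knots, links, and 4-manifolds},
Invent. Math. 134 (1998), 363--400.

\bibitem[FS4]{FS4} R. Fintushel, R. Stern, \emph{Double node neighborhoods and
families of simply connected 4-manifolds with $b^+=1$}, J. Amer. Math. Soc. 19
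(2006), 171--180; arXiv:math/0412126.

\bibitem[FS5]{FS5} R. Fintushel, R. Stern, \emph{Surgery on nullhomologous tori
and simply connected 4-manifolds with $b^+=1$}, J. Topol. 1 (2008), 1--15.

\bibitem[Fr]{Fr} M. Freedman, \emph{The topology of four-dimensional manifolds},
J. Differential Geom. 17 (1982), 357--453.

\bibitem[GS]{GS} R. Gompf, A. Stipsicz, \emph{4-manifolds and Kirby calculus},
Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem[HS]{HS} \emph{Homotopy four-spheres, projective planes and circle
surgery}, preprint, arXiv:2612.08655.

\bibitem[KMOS]{KMOS} P. Kronheimer, T. Mrowka, P. Ozsv\'ath, Z. Szab\'o,
\emph{Monopoles and lens space surgeries}, Ann. of Math. 165 (2007), 457--546.

\bibitem[Mi]{Mi} M. Michalogiorgaki, \emph{Rational blow-down along Wahl type
plumbing trees of spheres}, Algebr. Geom. Topol. 7 (2007), 1327--1343.

\bibitem[Pa1]{Pa1} J. Park, \emph{Seiberg--Witten invariants of generalised
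rational blow-downs}, Bull. Austral. Math. Soc. 56 (1997), 363--384.

\bibitem[Pa2]{Pa2} J. Park, \emph{Simply connected symplectic 4-manifolds with
$b_2^+=1$ and $c_1^2=2$}, Invent. Math. 159 (2005), 657--667.

\bibitem[PSS]{PSS} J. Park, A. Stipsicz, Z. Szab\'o, \emph{Exotic smooth
structures on $\CP\sharp5\CPb$}, Math. Res. Lett. 12 (2005), 701--712.

\bibitem[RU]{RU} J. Reyes, G. Urz\'ua, \emph{Exotic surfaces}, arXiv:2211.13163.

\bibitem[SS]{SS} A. Stipsicz, Z. Szab\'o, \emph{An exotic smooth structure on
$\CP\sharp6\CPb$}, Geom. Topol. 9 (2005), 813--832.

\bibitem[SSW]{SSW} A. Stipsicz, Z. Szab\'o, J. Wahl, \emph{Rational blowdowns and
smoothings of surface singularities}, J. Topol. 1 (2008), 477--517.

\bibitem[Sz]{Sz} Z. Szab\'o, \emph{Exotic 4-manifolds with $b_2^+=1$}, Math. Res.
Lett. 3 (1996), 731--741.

\bibitem[Wa]{Wa} J. Wahl, \emph{Smoothings of normal surface singularities},
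Topology 20 (1981), 219--246.

\end{thebibliography}

\end{document}
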